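\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage[margin=3.2cm]{geometry}

\title[L.c.K. manifolds with nonnegative bisectional curvature]{Uniformization and rigidity of compact l.c.K. manifolds with nonnegative bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hol}{\mathfrak{h}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
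\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We extend Mok's uniformization theorem, including its metric rigidity, to all compact locally conformally K\"ahler (l.c.K.) manifolds with nonnegative Chern bisectional curvature. The first main result (Theorem \ref{thm: uniformization}) says that such a manifold carries a K\"ahler or a Vaisman metric with nonnegative bisectional curvature. This removes the Vaisman hypothesis from a recent uniformization theorem of J.~Li and answers both of his questions. The second (Theorem \ref{thm: rigidity}) says that the given metric is itself K\"ahler or Vaisman, unless the universal cover is $\CP^n$, $\C^n\setminus\{0\}$, a quadric or a quadric cone. All four exceptions occur, and on quadrics and quadric cones we list the exceptional metrics explicitly.
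\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
By the theorems of Siu--Yau \cite{SY80} and Mori \cite{Mor79}, projective space is the only compact complex manifold with a metric of positive bisectional curvature. For K\"ahler metrics, the borderline case is described by Mok's theorem, which builds on the splitting theorem of \cite{HSW81}.

\begin{theorem}[\cite{Mok88}]\label{thm: Mok}
The universal cover of a compact K\"ahler manifold with nonnegative bisectional curvature splits holomorphically and isometrically into a flat $\C^r$, projective spaces with nonnegatively curved K\"ahler metrics, and irreducible compact Hermitian symmetric spaces of rank at least $2$ with symmetric metrics.
\end{theorem}

This theorem determines the complex structure, and on the factors of higher rank it also determines the metric. Both conclusions fail for the Chern curvature of general Hermitian metrics, since every flag manifold carries many nonnegatively curved quotient metrics (cf.\ \cite{DPS94,Ust20}). Surfaces were studied by Yang \cite{Yan17}. Structure results in all dimensions were obtained by Ustinovskiy \cite{Ust19,Ust20,Ust21} using a Hermitian curvature flow.

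Locally conformally K\"ahler metrics lie between these two settings. For the subclass of Vaisman metrics, J.~Li recently proved the following result, using the Sasaki version of Mok's theorem due to He and Sun \cite{HS15}.

\begin{theorem}[{\cite[Theorem 1.3]{Li26}}]\label{thm: Li}
Up to biholomorphism, the universal covers of compact Vaisman manifolds with nonnegative bisectional curvature are exactly the simply connected quasi-regular K\"ahler cones whose leaf space is a product of weighted projective spaces and irreducible compact Hermitian symmetric spaces of rank at least $2$.
\end{theorem}

For a general compact l.c.K. manifold $M$ with nonnegative bisectional curvature, Li obtained a trichotomy \cite[Theorem 1.6]{Li26}. Either $M$ admits a K\"ahler metric, or it admits a Vaisman metric, or its universal cover is conformal to $L\times\C^k$ with $L$ an incomplete K\"ahler manifold and $k>0$. The trichotomy does not control the curvature of the new metric, so it does not give a uniformization. Li asked in \cite[\S5.3]{Li26} whether that metric can be chosen nonnegatively curved, and whether the third case occurs.

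\subsection{Main theorems}
Throughout, $M$ is connected of complex dimension $n\ge2$, its universal cover is $\widetilde M$, and curvature means Chern curvature. The first main theorem is the uniformization theorem for l.c.K. metrics.

\begin{theorem}\label{thm: uniformization}
Let $(M,g)$ be a compact l.c.K. manifold with nonnegative bisectional curvature. Then exactly one of the following holds:
\begin{enumerate}
\item $M$ admits a K\"ahler metric with nonnegative bisectional curvature;
\item $M$ admits a Vaisman metric with nonnegative bisectional curvature.
\end{enumerate}
Hence, up to biholomorphism, the universal covers of such manifolds are exactly those in Theorems \ref{thm: Mok} and \ref{thm: Li}.
\end{theorem}

This answers Li's first question. The third case of his trichotomy never occurs (Corollary \ref{cor: no third case}).

Theorem \ref{thm: uniformization} will follow from a classification of the metrics themselves. One might expect $g$ to be K\"ahler or Vaisman except on projective spaces and Hopf manifolds. In fact there are precisely two more families. For $m\ge2$ and real numbers $\lambda_0\ge\dots\ge\lambda_{m+1}>0$, put
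\[
Q_\lambda=\Big\{\sum_j\lambda_jz_j^2=0\Big\}\subset\CP^{m+1},\qquad |z|_\lambda^2=\sum_j\lambda_j^2|z_j|^2,
\]
and let $\widehat Q_\lambda\subset\C^{m+2}\setminus\{0\}$ be the cone over $Q_\lambda$. For $a>0$ define
\begin{equation}\label{eq: examples}
g_\lambda=\frac{|z|^2}{|z|_\lambda^2}\,\ddb\log|z|^2\ \text{ on }Q_\lambda,\qquad
g_{\lambda,a}=\frac{|z|^{2-2a}}{|z|_\lambda^2}\,\ddb|z|^{2a}\ \text{ on }\widehat Q_\lambda .
\end{equation}

\begin{theorem}\label{thm: rigidity}
Let $(M,g)$ be a compact l.c.K. manifold with nonnegative bisectional curvature. If $g$ is neither K\"ahler nor Vaisman, then exactly one of the following holds:
\begin{enumerate}
\item $M$ is biholomorphic to $\CP^n$;
\item $\widetilde M$ is biholomorphic to $\C^n\setminus\{0\}$, and $g$ is conformal to a Vaisman metric on $M$;
\item up to a constant factor, $(M,g)$ is holomorphically isometric to $(Q_\lambda,g_\lambda)$, where $m=n$ and $\lambda_0>\lambda_{m+1}$;
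\item up to a constant factor, $(\widetilde M,g)$ is holomorphically isometric to $(\widehat Q_\lambda,g_{\lambda,a})$, where $m=n-1\ge2$, $\lambda_0>\lambda_{m+1}$ and
\begin{equation}\label{eq: range}
1-\frac{\lambda_{m+1}^2}{\lambda_0\lambda_1}\le a\le1 .
\end{equation}
\end{enumerate}
Conversely, every metric in (3) and (4) occurs. In (1) and (2) there are infinite-dimensional families of examples for every $n\ge2$.
\end{theorem}

Together with Theorem \ref{thm: Mok}, this gives the following.

\begin{corollary}
Let $M$ be an irreducible compact Hermitian symmetric space of rank at least $2$ which is not a quadric. Then every l.c.K. metric on $M$ with nonnegative bisectional curvature is a symmetric K\"ahler metric. This fails on every quadric of dimension at least $2$.
\end{corollary}

\subsection{Outline of the paper}
\begin{enumerate}
\item Section \ref{sec: preliminaries} contains curvature formulas and the results quoted from the literature.
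\item Section \ref{sec: cover} shows that if $g$ is not K\"ahler, then $M$ is Fano or $\widetilde M$ is a K\"ahler cone with compact link. As in \cite{Li26}, the starting point is Ustinovskiy's group action. The new step is a Bochner argument which excludes Euclidean factors.
\item Section \ref{sec: examples} constructs the examples.
\item Section \ref{sec: rigidity} is the main part. It studies the holonomy of the torsion-twisted connection on the Fano manifold, or transversally on the link. If the conformal factor is not constant, then either the complexified holonomy is transitive on directions, or the geometry is that of a quadric in projective space.
\item Section \ref{sec: proofs} treats the transitive case, completes the proofs and gives applications.
\end{enumerate}

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Chern curvature and the torsion-twisted connection}
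Tangent vectors have type $(1,0)$ unless they are called real. We identify a real $(1,1)$-form $\sqrt{-1}\eta_{i\bar j}dz^i\wedge d\bar z^j$ with the Hermitian form $\eta(X,\bar Y)=\eta_{i\bar j}X^i\bar Y^j$, and we write $f_X=\partial f(X)$. For a Hermitian metric $g$ set
\[
\Gamma_{ik}^p=g^{p\bar l}\partial_ig_{k\bar l},\qquad
R^g_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}g_{k\bar l}+g^{p\bar q}\partial_ig_{k\bar q}\,\partial_{\bar j}g_{p\bar l}.
\]
Nonnegative bisectional curvature means that $R^g(X,\bar X,Y,\bar Y)\ge0$ for all $X,Y$. The \emph{torsion-twisted connection} $D$ of $g$, introduced in \cite{Ust19}, is given by
\[
D_{\partial_k}\partial_i=\Gamma_{ik}^p\partial_p,\qquad D^{0,1}=\bar\partial .
\]
Its parallel subbundles are holomorphic, and its curvature $R^D$ has no $(0,2)$-part.

Suppose that $g=e^{-f}h$, where $h$ is K\"ahler with Levi-Civita connection $\nabla$ and curvature $R$. Put $\alpha=\ddb f$ and $B=\nabla^{1,0}\partial f+\partial f\otimes\partial f$. Direct computation gives
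\begin{align}
e^fR^g(X,\bar X,Y,\bar Y)&=R(X,\bar X,Y,\bar Y)+\alpha(X,\bar X)|Y|_h^2,\label{eq: conformal}\\
D_ZX&=\nabla_ZX-f_XZ,\label{eq: D}\\
R^D(Z,\bar W)X&=R(Z,\bar W)X+\alpha(X,\bar W)Z,\label{eq: RD11}\\
R^D(Z,W)X&=B(W,X)Z-B(Z,X)W.\label{eq: RD20}
\end{align}
A metric on $M$ is \emph{l.c.K.} if its lift to $\widetilde M$ has this form. Then $df$ descends to $M$. The metric is \emph{Vaisman} if $df$ is nonzero and parallel for the Levi-Civita connection of $g$.

We use two standard facts (cf.\ \cite{OV24}). A compact Vaisman manifold admits no K\"ahler metric. Two conformal Vaisman metrics on a compact manifold differ by a constant factor, since both are Gauduchon.

\subsection{K\"ahler cones}
See \cite{BG07} for background. A \emph{K\"ahler cone} is a complex manifold $C$ with a holomorphic vector field $V$ generating a $\C$-action, and a function $r>0$ such that $V(r^2)=r^2$ and $\ddb r^2>0$. Then $C=\R_+\times S$, where the \emph{link} $S=\{r=1\}$ is a Sasaki manifold with Reeb field $\sqrt{-1}(V-\bar V)$. The flow of $V+\bar V=r\partial_r$ consists of the \emph{dilations}. We write $\Aut(S)$ for the group of biholomorphisms preserving $V$ and $r$. It is compact if $S$ is.

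Objects pulled back from the local leaf spaces of $V$ are called \emph{basic} or \emph{transverse}. The transverse K\"ahler metric and the associated Vaisman metric are
\[
h=\ddb\log r^2,\qquad g^V=r^{-2}\ddb r^2=h+\sqrt{-1}\,\ell\wedge\bar\ell,\quad\text{where }\ell=\partial\log r^2 .
\]
The $\mathcal D$-homothety $r\mapsto r^a$ replaces $h$ by $ah$. For $\varphi=0$, the first part of the next lemma is \cite[Corollary 3.3]{Li26}.

\begin{lemma}\label{lem: cone}
Let $\varphi$ be a basic function, $\alpha=\ddb\varphi$ and $g=e^{-\varphi}g^V$. Let $R$ be the curvature of $h$.
\begin{enumerate}
\item $g$ has nonnegative bisectional curvature if and only if, for all transverse $X,Y$,
\begin{equation}\label{eq: cone condition}
R(X,\bar X,Y,\bar Y)+\alpha(X,\bar X)|Y|_h^2\ge|h(X,\bar Y)|^2\quad\text{and}\quad h+\alpha\ge0 .
\end{equation}
\item $V$ is parallel for the torsion-twisted connection of $g$. The induced connection on $TC/\C V$ is the pull-back of the torsion-twisted connection of $e^{-\varphi}h$, plus $\ell\otimes\Id$.
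\end{enumerate}
\end{lemma}
\begin{proof}
Near a given point choose coordinates $(w,z)$ with $V=\partial_w$, so that $\log r^2=w+\bar w+k(z)$. Take $z$ to be normal coordinates at the point, and add a holomorphic function of $z$ to $w$, so that $k=|z|^2+O(|z|^4)$. Then
\[
g^V_{w\bar w}=1,\qquad g^V_{w\bar q}=z^q+O(|z|^3),\qquad g^V_{p\bar q}=h_{p\bar q}+\bar z^pz^q+O(|z|^3).
\]
If primes denote transverse parts, we obtain at $z=0$
\begin{align*}
e^\varphi R^g(X,\bar X,Y,\bar Y)={}&R(X',\bar X',Y',\bar Y')+\alpha(X',\bar X')|Y'|^2_h-|h(X',\bar Y')|^2\\
&+(h+\alpha)(X',\bar X')\,|\ell(Y)|^2 .
\end{align*}
This proves (1). Since $g$ does not depend on $w$, the field $V$ is parallel. At $z=0$, the only nonzero Christoffel symbols of $g^V$ with a transverse upper index are $\Gamma_{iw}^p=\delta_i^p$. The conformal factor adds $-\varphi_XZ$ to $D_ZX$, both on $C$ and transversally. This proves (2).
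\end{proof}

\subsection{Results from the literature}

\begin{theorem}[{\cite[main theorem]{Ust20}}]\label{thm: action}
Let $(M,g)$ be a compact Hermitian manifold with nonnegative bisectional curvature. There are a connected complex Lie group $G$, acting almost freely, holomorphically and isometrically on $(\widetilde M,g)$, and a Hermitian metric $g'$ on $M$ with $G$-invariant lift, such that the Chern--Ricci form $\rho$ of $g'$ is semipositive and $\ker\rho$ is the tangent distribution of the $G$-orbits.
\end{theorem}

The next statement is the weak maximum principle of \cite{Ust19}, together with the strong maximum principle \cite[Theorem 5.1]{Ust21} for endomorphisms $X\otimes\xi$ of rank one. Conclusions (a) and (b) of the latter are the $(1,1)$- and $(2,0)$-parts of the last assertion below, by the formulas for $R^D$ in \cite[\S3]{Ust20}.

\begin{theorem}[\cite{Ust19,Ust21}]\label{thm: HCF}
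Let $(M,g)$ be a compact Hermitian manifold with nonnegative bisectional curvature. Let $g_t$ be the unique short-time solution of Ustinovskiy's Hermitian curvature flow with $g_0=g$, and let $D_t$ be its torsion-twisted connection. Then $g_t$ has nonnegative bisectional curvature. For $t>0$, the set of pairs $(X,\xi)$ with $\xi=g_t(\cdot,\bar Y)$ and $R^{g_t}(X,\bar X,Y,\bar Y)=0$ is invariant under $D_t$-parallel transport. Every such pair satisfies $\xi(R^{D_t}(\cdot,\cdot)X)=0$.
\end{theorem}

\begin{theorem}[{\cite{Mor79}, \cite[Theorem 1.3]{LZ25}}]\label{thm: Mori}
A compact complex manifold with ample tangent bundle is a projective space. A compact complex orbifold with ample orbifold tangent bundle is a finite quotient of a weighted projective space; that is, it has a finite orbifold covering by a weighted projective space.
\end{theorem}

\begin{remark}
The orbifold statement is due to C.~Li and Z.~Zhou, who present its proof in outline, following Mori. It enters only in Lemma \ref{lem: Hopf}. There it identifies the complex structure in case (2) of Theorem \ref{thm: rigidity}, and so in the corresponding case of Theorem \ref{thm: uniformization}.
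\end{remark}

We also use three classical results.

\smallskip
\noindent\emph{The transverse Calabi--Yau theorem} (\cite{EK90}, see also \cite{OV22}). If $u$ is a basic function on a compact Vaisman manifold, there is a basic function $v$ such that $h+\ddb v$ is a transverse K\"ahler metric with Ricci form $\Ric(h)+\ddb u$.

\smallskip
\noindent\emph{Bony's maximum principle} (\cite{Bon69}, see also \cite{BS08}). Let $Y_0,\dots,Y_k$ be real vector fields, and let $F\ge0$ be smooth with $\sum_{j\ge1}Y_j^2F+Y_0F\le0$. Then the zero set of $F$ is invariant along every curve whose velocity is a smooth combination of $Y_1,\dots,Y_k$.

\smallskip
\noindent\emph{Fubini's theorem} (see \cite{GH79,IL03}). Consider a connected complex hypersurface in an open subset of $\CP^{m+1}$, $m\ge2$. At each point write it as a graph over its tangent hyperplane in affine coordinates. If the quadratic Taylor term is always nondegenerate and divides the cubic term, then the hypersurface is an open subset of a smooth quadric.

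\section{Structure of the universal cover}\label{sec: cover}

\begin{theorem}\label{thm: reduction}
Let $(M,g)$ be a compact l.c.K. manifold with nonnegative bisectional curvature, and write $g=e^{-f}\tilde h$ on $\widetilde M$ with $\tilde h$ K\"ahler. Then one of the following holds:
\begin{enumerate}
\item $g$ is K\"ahler;
\item $M$ is Fano, and in particular simply connected;
\item $(\widetilde M,\tilde h)$ is a K\"ahler cone with compact simply connected link $S$, and $g=e^{-\varphi}g^V$ with $\varphi$ basic. The deck group preserves $V$, $\varphi$ and $g^V$. Moreover, $S$ has a transverse K\"ahler metric with positive Ricci curvature.
\end{enumerate}
\end{theorem}

Let $\Gamma=\pi_1(M)$, and take $G,g',\rho$ from Theorem \ref{thm: action}. Regard the Lie algebra $\Lie g$ as a space of holomorphic vector fields on $\widetilde M$. It trivializes the $\Gamma$-invariant distribution $\mathcal F=\ker\rho$. If $\Lie g=0$, then $\rho>0$ and (2) holds. So assume $\Lie g\ne0$.

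For $V\in\Lie g$, the Lie derivative of $\tilde h$ along $V$ is $f_V\tilde h$. This form is closed and $n\ge2$, so $\chi(V):=f_V$ is a constant, and
\begin{equation}\label{eq: homothetic}
\nabla V=\chi(V)\,\Id .
\end{equation}
By \eqref{eq: D}, $DV=0$. Thus $\Lie g$ is the space of all $D$-parallel sections of $\mathcal F$. It follows that $\Gamma$ preserves $\Lie g$ and $\chi$. Following \cite[\S5.1]{Li26}, we separate two cases.

\subsection{The case $\chi\ne0$}
We prove (3). Choose $V\in\Lie g$ with $\chi(V)=1$. By \eqref{eq: homothetic}, $\ker\chi$ spans a $\nabla$-parallel distribution, of rank $k$ say, on which $df$ vanishes. The component $V^\perp$ orthogonal to this distribution does not depend on the choice of $V$, so it descends to $M$. Its divergence for the volume form $g^n=e^{-nf}\tilde h^n$ is $(n-k)-n=-k$. By Stokes' theorem $k=0$. (A similar divergence argument appears in \cite[Appendix B]{Li26}.) Hence $V$ is $\Gamma$-invariant.

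The field $V$ has no zeros. Put $r^2=|V|^2_{\tilde h}$. Then \eqref{eq: homothetic} gives $V(r^2)=r^2$ and $\ddb r^2=\tilde h$, so $\widetilde M$ is a K\"ahler cone, as in \cite[Lemma 5.1]{Li26}. The function
\[
\varphi=f-\log r^2=-\log|V|_g^2
\]
is basic and $\Gamma$-invariant. So $g^V=e^\varphi g$ descends to $M$.

The Chern--Ricci form of $g^V$ is the transverse Ricci form $\Ric(h)$. Both $g'$ and $g^V$ are $G$-invariant, so $\rho=\Ric(h)+\ddb u$ for a basic function $u$ on $M$. The transverse Calabi--Yau theorem gives a basic function $v$ on $M$ with $\Ric(h+\ddb v)=\rho$.

Consider the cone structure with radial function $re^{v/2}$. Its Vaisman metric descends to the compact manifold $M$. Hence its link is complete, and its transverse Ricci curvature has a positive lower bound. After a $\mathcal D$-homothety with small $a$, the Riemannian Ricci curvature of the link has a positive lower bound as well. By Myers' theorem the link is compact. It is diffeomorphic to $S$, and $S$ is simply connected because $\widetilde M=\R_+\times S$ is. This proves (3).

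\subsection{The case $\chi=0$}
We prove (1). Now $f$ is $G$-invariant and the fields in $\Lie g$ are $\nabla$-parallel. Taking $0\ne Y\in\Lie g$ in \eqref{eq: conformal} gives
\begin{equation}\label{eq: psh}
\ddb f\ge0 .
\end{equation}
If $\mathcal F$ is the whole tangent bundle, then $f$ is constant. Otherwise take local product coordinates $(z,w)$ for $\tilde h$, in which $G$ acts by translations in $w$. The volume form $\mu$ of $g'$ is $e^{-\psi(z)}$ times Lebesgue measure, and $\rho=\ddb\psi$ is a K\"ahler form in the variables $z$.

Let $\pi_{\mathcal F}$ be the orthogonal projection to $\mathcal F$, and put $g''=\rho+g(\pi_{\mathcal F}\cdot,\pi_{\mathcal F}\cdot)$. This is a Hermitian metric on $M$ with $G$-invariant lift. For a $(0,1)$-form $\beta$, let $\beta^\sharp$ be the $g''$-dual $(1,0)$-field. The operator $u\mapsto\Div_\mu(\bar\partial u)^\sharp$ on complex functions on $M$ is elliptic and self-adjoint, and its kernel consists of the constants. So there is $u\in C^\infty(M,\C)$ with
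\begin{equation}\label{eq: harmonic}
\Div_\mu W=0,\qquad W=(\bar\partial f-\bar\partial u)^\sharp .
\end{equation}

We may assume that $u$ is $G$-invariant. Indeed, let $G'$ be the closure, in the isometry group of $(\widetilde M,g)$, of the group generated by $G$ and $\Gamma$. It acts properly and holomorphically, and it preserves $g''$, $\mu$ and $df$. The subgroup $\Gamma$ is discrete and cocompact in $G'$, so $\Gamma\backslash G'$ has a right invariant probability measure. The average $x\mapsto\int_{\Gamma\backslash G'}u(\gamma x)\,d\gamma$ is a $G'$-invariant solution of \eqref{eq: harmonic}.

Now $W=W^i(z)\,\partial/\partial z^i$, with $W^i=\rho^{i\bar j}\partial_{\bar j}(f-u)$ and $\partial_iW^i-\psi_iW^i=0$. The vector field $U=\bar\partial_{\bar W}W$ is globally defined on $M$, and
\[
\Div_\mu U=(\partial_i-\psi_i)\big(\overline{W^j}\,\partial_{\bar j}W^i\big)
=\partial_{\bar j}W^i\,\overline{\partial_{\bar i}W^j}+\rho(W,\bar W).
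\]
At the center of normal coordinates for $\rho$, the matrix $\partial_{\bar j}W^i$ is symmetric. So the first term on the right is a sum of squares. Integration over $M$ gives $W=0$.

Thus $f-u$ is holomorphic, and $\ddb f=\ddb\operatorname{Re}u$. By \eqref{eq: psh} and the compactness of $M$, we get $\ddb f=0$. Finally,
\[
0=\int_Md\big(\sqrt{-1}\,\bar\partial f\wedge g^{n-1}\big)=-(n-1)\int_M\sqrt{-1}\,\partial f\wedge\bar\partial f\wedge g^{n-1}.
\]
Hence $f$ is constant. This completes the proof of Theorem \ref{thm: reduction}.

\section{Nonnegatively curved l.c.K. metrics}\label{sec: examples}

\subsection{Quadrics and quadric cones}
On $Q_\lambda$ put
\[
\FS=\ddb\log|z|^2,\qquad \omega_\lambda=\ddb\log|z|_\lambda^2,\qquad \varphi_\lambda=\log\frac{|z|_\lambda^2}{|z|^2}.
\]
Then $g_\lambda=e^{-\varphi_\lambda}\FS$. Also $g_{\lambda,a}=e^{-\varphi_\lambda}g^V$ for the cone structure $r^2=|z|^{2a}$, whose transverse metric is $a\FS$.

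\begin{lemma}\label{lem: examples}
The metric $g_\lambda$ has nonnegative bisectional curvature. The metric $g_{\lambda,a}$ has nonnegative bisectional curvature if and only if \eqref{eq: range} holds. The function $\varphi_\lambda$ is constant if and only if $\lambda_0=\lambda_{m+1}$.
\end{lemma}
\begin{proof}
Norms are taken with respect to $\FS$. Let $\sigma$ be the second fundamental form of $Q_\lambda$. The differential of the defining equation identifies the normal bundle with $\mathcal O(2)$, with metric proportional to $|z|^{-2}|z|_\lambda^{-2}$. So the normal bundle has curvature
\begin{equation}\label{eq: normal curvature}
\FS+\omega_\lambda=2\FS+\ddb\varphi_\lambda .
\end{equation}
By the Ricci equation, this curvature equals $|X|^2+|\sigma(X,\cdot)|^2$ on $(X,\bar X)$. Hence $\alpha=\ddb\varphi_\lambda$ satisfies $\alpha(X,\bar X)=|\sigma(X,\cdot)|^2-|X|^2$. The Gauss equation now gives
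\begin{equation}\label{eq: quadric curvature}
R(X,\bar X,Y,\bar Y)+\alpha(X,\bar X)|Y|^2=|\FS(X,\bar Y)|^2+\big(|\sigma(X,\cdot)|^2|Y|^2-|\sigma(X,Y)|^2\big).
\end{equation}
The bracket is nonnegative by the Cauchy--Schwarz inequality, which proves the first claim.

The bracket vanishes when $X=Y$ belongs to a unitary basis diagonalizing $\sigma$. So for $h=a\FS$, the first condition in \eqref{eq: cone condition} is equivalent to $a\le1$. The second condition reads $\omega_\lambda\ge(1-a)\FS$. It remains to show that the minimum of $\omega_\lambda/\FS$ on $TQ_\lambda$ is $\lambda_{m+1}^2/(\lambda_0\lambda_1)$.

Let $\Lambda=\operatorname{diag}(\lambda_j)$, and represent a tangent vector at $[z]$ by $X\in\C^{m+2}$. Then
\[
\frac{\omega_\lambda(X,\bar X)}{\FS(X,\bar X)}=\frac{\dist(\Lambda X,\C\Lambda z)^2}{\dist(X,\C z)^2}\cdot\frac{|z|^2}{|z|_\lambda^2}\ge\lambda_{m+1}^2\frac{|z|^2}{|z|^2_\lambda}.
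\]
On the quadric, the numbers $t_j=\lambda_j|z_j|^2$ satisfy $t_0\le\sum_{j\ge1}t_j$. Therefore
\[
\lambda_0\lambda_1|z|^2-|z|_\lambda^2=\sum_jt_j\Big(\frac{\lambda_0\lambda_1}{\lambda_j}-\lambda_j\Big)\ge(\lambda_0-\lambda_1)\Big(\sum_{j\ge1}t_j-t_0\Big)\ge0 .
\]
This gives the lower bound. At a point of $Q_\lambda$ where only $z_i$ and $z_j$ are nonzero, we have $|z|^2_\lambda=\lambda_i\lambda_j|z|^2$. So the bound is attained for $\{i,j\}=\{0,1\}$ and $X=e_{m+1}$. The same points show that $\varphi_\lambda$ is constant only if all $\lambda_j$ are equal; the converse is clear.
\end{proof}

The metric $g_{\lambda,a}$ descends to the compact manifold $\widehat Q_\lambda/(z\sim2z)$. If $\lambda_0>\lambda_{m+1}$, then $\varphi_\lambda$ is not constant, so neither metric in \eqref{eq: examples} is K\"ahler or Vaisman. Thus every metric in cases (3) and (4) of Theorem \ref{thm: rigidity} occurs.

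\subsection{Projective spaces and Hopf manifolds}
Weighted Sasaki spheres of positive transverse bisectional curvature were obtained in \cite{HS16}. We need such metrics with a prescribed symmetry group, and K\"ahler reduction of $\C^n$ provides them.

\begin{lemma}\label{lem: ellipsoid}
Let $V=\sum w_jz_j\partial/\partial z_j$ on $\C^n\setminus\{0\}$, with all $w_j>0$. There is a K\"ahler cone structure $(V,r)$, invariant under all unitary maps preserving $V$, whose transverse curvature satisfies $R(X,\bar X,Y,\bar Y)\ge2|X|_h^2|Y|_h^2$.
\end{lemma}
\begin{proof}
Put
\[
\Psi(z)=\min_{t\in\R}\Big(t+\sum_j|z_j|^2e^{-w_jt}\Big).
\]
By strict convexity in $t$, the function $\Psi$ is smooth. It has the required invariance, and $V\Psi=1$. Moreover $\Psi\le|z|^2$, with equality on the ellipsoid $\Sigma=\{\sum w_j|z_j|^2=1\}$. So $\bar\partial\Psi=\bar\partial|z|^2$ at points of $\Sigma$. Hence the basic form $\ddb\Psi$ and the Euclidean K\"ahler form have the same pull-back to $\Sigma$.

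The complex tangent space of $\Sigma$ is the orthogonal complement of the Reeb field in $T\Sigma$. Thus $\ddb\Psi$ is the metric of the local Riemannian quotients of $\Sigma$ by the Reeb flow. The ellipsoid has positive sectional curvature. By O'Neill's formula so do these quotients, and hence their bisectional curvature is positive. Take $r^2=e^{a\Psi}$ with $a>0$ small.
\end{proof}

For this cone, \eqref{eq: cone condition} holds for every $C^2$-small basic function $\varphi$. The metrics $e^{-\varphi}g^V$ descend to the quotient by a dilation, and they are not Vaisman if $\varphi$ is not constant. Likewise, all $C^2$-small conformal changes of the Fubini--Study metric on $\CP^n$ have positive bisectional curvature. This proves the converse part of Theorem \ref{thm: rigidity}.

\section{Rigidity of the conformal factor}\label{sec: rigidity}

In this section $N$ is compact and simply connected. It is either a K\"ahler manifold with metric $h$, or a Sasaki manifold with transverse K\"ahler metric $h$. In the K\"ahler case every object counts as basic. Local computations take place on the local leaf spaces, whose complex dimension is $m\ge2$. We write $\cT\to N$ for their holomorphic tangent bundle.

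We fix a \emph{nonconstant} basic function $\varphi$ such that $\hat g=e^{-\varphi}h$ has nonnegative bisectional curvature. We use \eqref{eq: conformal}--\eqref{eq: RD20} with $f=\varphi$, so that
\begin{equation}\label{eq: hypothesis}
R(X,\bar X,Y,\bar Y)+\alpha(X,\bar X)|Y|^2\ge0,\qquad\alpha=\ddb\varphi .
\end{equation}
Norms refer to $h$.

The torsion-twisted connection $D$ of $\hat g$ is a connection on $\cT$. Let $\hol\subset\End(\cT_x)$ be the complex span of its holonomy algebra and the identity. These Lie algebras form a parallel bundle, which contains all values of $R^D$. Since $N$ is simply connected, $\hol$-invariant subspaces of $\cT_x$ or $S^2\cT_x^*$ correspond to $D$-parallel subbundles.

\begin{theorem}\label{thm: transverse}
One of the following holds:
\begin{enumerate}
\item[(A)] $[\hol,\hol]X=\cT_x$ for every $x\in N$ and every nonzero $X\in\cT_x$;
\item[(B)] there are $\lambda$, a number $a>0$ and a basic map $F:N\to Q_\lambda$, locally biholomorphic on leaf spaces, such that $h=aF^*\FS$ and $\varphi-F^*\varphi_\lambda$ is constant.
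\end{enumerate}
\end{theorem}

We begin with two consequences of the K\"ahler symmetries of $R$.

\begin{lemma}\label{lem: null}
\begin{enumerate}
\item If $X,Y$ are unit vectors and $Y\perp\hol X$, then $\alpha(X,\bar X)\le\alpha(Y,\bar Y)$.
\item $\cT$ has no proper nonzero $\nabla$-parallel subbundle.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq: RD11},
\[
0=h(R^D(Y,\bar X)X,\bar Y)=R(Y,\bar Y,X,\bar X)+\alpha(X,\bar X).
\]
By \eqref{eq: hypothesis}, $R(Y,\bar Y,X,\bar X)+\alpha(Y,\bar Y)\ge0$. Subtract the first relation from the second.

(2) Suppose that $E$ is such a subbundle. Then $R(X,\bar X,Y,\bar Y)=0$ for $X\in E$ and $Y\in E^\perp$. By \eqref{eq: hypothesis}, $\alpha\ge0$ on $E$ and on $E^\perp$. So $\varphi$ is subharmonic and hence constant, a contradiction.
\end{proof}

\subsection{Reducible holonomy}

\begin{lemma}\label{lem: corank}
Every proper nonzero $D$-parallel subbundle $E\subset\cT$ has corank one.
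\end{lemma}
\begin{proof}
Suppose that the corank is at least two, and let $X\in E$. Given $W$, choose $Z\notin E+\C W$ in \eqref{eq: RD20}. Since $R^D(Z,W)X\in E$, we get
\begin{equation}\label{eq: B vanishes}
B(W,X)=0\qquad(X\in E,\ W\in\cT).
\end{equation}
For $Y,W\in E^\perp$, equation \eqref{eq: RD11} gives $R(Z,\bar W,X,\bar Y)=-\alpha(X,\bar W)h(Z,\bar Y)$. The left side is symmetric in $W$ and $Y$. Taking $Z=Y\ne0$ orthogonal to $W$, we get
\begin{equation}\label{eq: alpha splits}
\alpha(X,\bar W)=0\qquad(X\in E,\ W\in E^\perp).
\end{equation}

Let $\pi$ be the orthogonal projection to $E$. Write $Z^\perp=Z-\pi Z$ and $s=\partial\varphi\circ\pi$. By \eqref{eq: D} and the holomorphicity of $E$,
\begin{equation}\label{eq: projection}
(\nabla_Z\pi)W=s(W)Z^\perp,\qquad\nabla_{\bar Z}\pi=(\nabla_Z\pi)^* .
\end{equation}
Combining \eqref{eq: B vanishes}, \eqref{eq: alpha splits} and \eqref{eq: projection}, we find
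\begin{align*}
(\nabla_Zs)(W)&=-\varphi_Z\,s(W)+\varphi_{Z^\perp}s(W)=-s(Z)s(W),\\
(\nabla_{\bar Z}s)(W)&=\alpha(\pi W,\overline{\pi Z})+|s|^2h(W^\perp,\overline{Z^\perp}).
\end{align*}
The first tensor is symmetric and the second is Hermitian. So $s+\bar s$ is closed, and $s=\partial\psi$ for a real basic function $\psi$ on $N$. The first identity says that $\nabla^{1,0}\partial e^\psi=0$. Hence the $(1,0)$-gradient $K$ of $e^\psi$ is holomorphic, and $\sqrt{-1}(K-\bar K)$ is Killing.

Among the minimum points of $\psi$, choose a point $x$ where $\varphi$ is largest. At $x$ we have $s=0$ and
\begin{equation}\label{eq: Hessian}
h(\nabla_WK,\bar W)=e^\psi\alpha(\pi W,\overline{\pi W})\ge0 .
\end{equation}
Near $x$, the zero set of the Killing field is a complex submanifold of the leaf space, with tangent space $\ker\nabla K\supset E^\perp$ at $x$. The function $\psi$ is constant on it, so the restriction of $\varphi$ to it has a maximum at $x$. Therefore $\alpha\le0$ on $E_x^\perp$. By Lemma \ref{lem: null}(1), $\alpha\le0$ on $E_x$. Now \eqref{eq: Hessian} gives $\nabla K=0$ at $x$.

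A Killing field whose $1$-jet vanishes at a point is zero, so $s\equiv0$. By \eqref{eq: projection}, $E$ is $\nabla$-parallel. This contradicts Lemma \ref{lem: null}(2).
\end{proof}

In corank one we will construct a parallel complement. The next lemma takes the place of the fact, used in \cite{HSW81}, that harmonic $(1,1)$-forms on a nonnegatively curved compact K\"ahler manifold are parallel.

\begin{lemma}\label{lem: constant trace}
\begin{enumerate}
\item If $\eta\ge0$ is a closed basic $(1,1)$-form and $\tr_{\hat g}\eta$ is constant, then $\ker\eta$ is a $D$-parallel subbundle.
\item There is a closed basic $(1,1)$-form $\eta_0>0$ with $\tr_{\hat g}\eta_0$ constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Use coordinates $(z,X)$ on the tangent bundle of a leaf space. The $D$-horizontal lift of $\partial_k$ is $\tilde\partial_k=\partial_k-\Gamma_{ik}^pX^i\,\partial/\partial X^p$. For a function $F(z,X)$ put
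\[
\cL F=\hat g^{k\bar l}\,(\partial\bar\partial F)\big(\tilde\partial_k,\overline{\tilde\partial_l}\big).
\]
Up to a first order term, $\cL$ is a sum of squares of real vector fields which span the horizontal distribution.

Let $\eta$ be a closed real $(1,1)$-form, and put $F=\eta(X,\bar X)$. We have
\[
\partial_i\hat g^{p\bar l}=-\hat g^{k\bar l}\Gamma_{ik}^p,\qquad
\partial_i\partial_{\bar j}\hat g^{p\bar q}=\hat g^{k\bar l}\Gamma_{ik}^p\overline{\Gamma_{jl}^q}+\hat g^{p\bar l}\hat g^{k\bar q}R^{\hat g}_{i\bar jk\bar l},\qquad
\partial_i\eta_{k\bar l}=\partial_k\eta_{i\bar l}.
\]
Expanding $\partial_i\partial_{\bar j}(\hat g^{p\bar q}\eta_{p\bar q})$ with these identities gives
\begin{equation}\label{eq: Bochner}
(\ddb\tr_{\hat g}\eta)(X,\bar X)=\cL F+\sum_p\eta(e_p,\bar e_p)\,R^{\hat g}(X,\bar X,e_p,\bar e_p),
\end{equation}
where $\{e_p\}$ is a $\hat g$-unitary basis diagonalizing $\eta$. The last sum is nonnegative if $\eta\ge0$.

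(1) Here $F\ge0$ and $\cL F\le0$. By Bony's maximum principle, the zero set of $F$, which is $\ker\eta$, is invariant under parallel transport.

(2) Solve $\partial_tu=\tr_{\hat g}(h+\ddb u)$ with $u(0)=0$. On basic functions, $\tr_{\hat g}\ddb$ is a constant multiple of $e^\varphi\Delta_N$. This operator is elliptic, self-adjoint for $e^{-\varphi}d\mathrm{vol}_N$, and invariant under the Reeb flow. So $u$ exists for all time and is basic, and $u-ct$ converges smoothly to a function $u_\infty$ for some constant $c$. The form $\eta_0=h+\ddb u_\infty$ has trace $c$.

The forms $\eta(t)=h+\ddb u(t)$ satisfy $\partial_t\eta=\ddb\tr_{\hat g}\eta$. We claim that they stay positive. Let $F=\eta(t)(X,\bar X)$. Choose $b>0$ with $\cL|X|^2>-b|X|^2$ for $X\ne0$, and put $F_1=F-\frac12e^{-bt}|X|^2$. Suppose that $F_1$ vanishes for the first time at some $X\ne0$. There $\partial_tF_1\le0$ and $\cL F_1\ge0$. But \eqref{eq: Bochner} gives
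\[
\partial_tF_1\ge\cL F_1+\tfrac12e^{-bt}\big(\cL|X|^2+b|X|^2\big)>0,
\]
a contradiction. Hence $\eta_0\ge0$. By (1) its rank is constant, and it is positive at a minimum point of $u_\infty$. So $\eta_0>0$.
\end{proof}

\begin{lemma}\label{lem: reducible}
If $\hol$ acts reducibly, then $m=2$ and $\cT=E\oplus E'$ for two $D$-parallel line bundles. The points where $E$ and $E'$ are not orthogonal are dense in $N$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem: corank} there is a parallel subbundle $E$ of corank one. It is integrable by \eqref{eq: D}, so locally $E=\ker dz^m$. Parallelism means that $\Gamma_{ik}^m=0$ for $i<m$, that is,
\begin{equation}\label{eq: bundle like}
\partial_i\hat g^{m\bar l}=0\qquad(i<m).
\end{equation}
In particular, the real function $\hat g^{m\bar m}$ depends only on $z^m$. So
\[
\beta=(\hat g^{m\bar m})^{-1}\sqrt{-1}\,dz^m\wedge d\bar z^m
\]
is closed. It is independent of the coordinates, vanishes on $E$, and has $\tr_{\hat g}\beta=1$.

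Take $\eta_0$ from Lemma \ref{lem: constant trace}, and let $t$ be the largest number with $\eta_0-t\beta\ge0$ on $N$. The kernel $E'$ of this form is nonzero somewhere. By Lemma \ref{lem: constant trace}(1), it is a nonzero parallel subbundle. It meets $E$ trivially, so it has rank one. Lemma \ref{lem: corank}, applied to $E'$, gives $m=2$.

Choose coordinates with $E=\ker dz^2$ and $E'=\ker dz^1$. By \eqref{eq: bundle like} and its analogue for $E'$, the function $\hat g^{1\bar2}$ is holomorphic in $(z^1,\bar z^2)$. It vanishes exactly where $E\perp E'$. If this happened on an open set, it would happen on all of $N$. Then $E$ and $E^\perp$ would both be holomorphic, and so $\nabla$-parallel. This contradicts Lemma \ref{lem: null}(2).
\end{proof}

In this situation, $\hol$ preserves up to scale the nondegenerate quadratic form whose null lines are $E$ and $E'$.

\subsection{Irreducible holonomy}

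\begin{lemma}\label{lem: irreducible}
If $\hol$ acts irreducibly and (A) fails, then $m\ge3$ and $\hol$ preserves a nondegenerate quadratic form up to scale.
\end{lemma}
\begin{proof}
We have $\hol=\Lie s\oplus\C\,\Id$, where $\Lie s=[\hol,\hol]$ is semisimple and acts irreducibly. Let $\mathcal C\subset\cT_x\setminus\{0\}$ be the cone of highest weight vectors. Its projectivization is a homogeneous projective manifold which lies in no hyperplane. For $X\in\mathcal C$ we have $T_X\mathcal C=\hol X=\Lie sX$. Since (A) fails, $\mathcal C\ne\cT_x\setminus\{0\}$. So $m\ge3$, and $\hol X\ne\cT_x$ for $X\in\mathcal C$.

Suppose that $B\ne0$ at some point. Choose $X\in\mathcal C$ there with $B(\cdot,X)\ne0$. By \eqref{eq: RD20}, $\hol X$ contains the hyperplane $\ker B(\cdot,X)$. So $\mathbb P\mathcal C$ is a smooth homogeneous hypersurface which is not linear. Smooth hypersurfaces of positive dimension and degree at least three have finite projective automorphism groups. Hence $\mathbb P\mathcal C$ is a smooth quadric, as required.

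It remains to exclude $B\equiv0$. In that case the $(1,0)$-gradient $K$ of $e^\varphi$ is holomorphic. The real field $\kappa=\sqrt{-1}(K-\bar K)$ preserves $h$ and $\varphi$, and hence $D$. Define a self-adjoint endomorphism $A$ by $h(AX,\bar W)=\alpha(X,\bar W)$. If $L_\kappa$ is the Lie derivative, then \eqref{eq: D} gives
\[
(D_\kappa-L_\kappa)X=\sqrt{-1}(\nabla_XK-\varphi_XK)=\sqrt{-1}\,e^\varphi AX .
\]
We now use Kostant's argument on Killing fields and holonomy \cite{Kos55}. As $\kappa$ preserves $D$, we have $D_Y(D_\kappa-L_\kappa)=R^D(Y,\kappa)\in\hol$ for every real vector $Y$. So $e^\varphi A$ defines a parallel section of $\End(\cT)/\hol$, which implies $[\hol,A]\subset\hol$. Derivations of $\Lie s$ are inner, so Schur's lemma gives $A\in\hol$.

Fix a point. The trace-free part of $A$ is a semisimple element of $\Lie s$ with real eigenvalues. Choose a Cartan subalgebra containing it, and a Borel subalgebra $\Lie b$ for which it is dominant. Let $X$ and $\xi=h(\cdot,\bar Y)$ be unit highest weight vectors of $\cT_x$ and $\cT_x^*$. Then $X$ is an eigenvector for the largest eigenvalue of $A$. Since $A$ is self-adjoint, $Y$ is an eigenvector for the smallest one.

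The annihilator of $\hol X$ is a nonzero $\Lie b$-submodule of $\cT_x^*$. By Lie's theorem it contains $\xi$, so $Y\perp\hol X$. By Lemma \ref{lem: null}(1), the largest eigenvalue of $A$ is at most the smallest. Thus $\alpha=ch$ for a function $c$. It is constant because $d\alpha=0$ and $m\ge2$. Then $\varphi$ is subharmonic or superharmonic, and hence constant. This is a contradiction.
\end{proof}

\subsection{Conformal holonomy}
We now finish the proof of Theorem \ref{thm: transverse}. Assume that (A) fails. By Lemmas \ref{lem: reducible} and \ref{lem: irreducible}, there is a $D$-parallel line subbundle of $S^2\cT^*$ spanned by nondegenerate forms. Let $q$ be a local holomorphic frame of it. We will show that $q$ is the second fundamental form of an isometric immersion.

\subsubsection{The Gauss equation}
The connection $D'=D-\partial\varphi\otimes\Id$ preserves the same line subbundle. It satisfies
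\begin{equation}\label{eq: D prime}
\begin{aligned}
D'_ZX&=\nabla_ZX-\varphi_XZ-\varphi_ZX,\\
R'(Z,\bar W)X&=R(Z,\bar W)X+\alpha(X,\bar W)Z+\alpha(Z,\bar W)X.
\end{aligned}
\end{equation}
So there is a $(1,1)$-form $P$ with
\[
q(R'(Z,\bar W)X,Y)+q(X,R'(Z,\bar W)Y)=2P(Z,\bar W)\,q(X,Y).
\]
Taking the trace gives $mP=\Ric(h)+(m+1)\alpha$. Thus $P$ is real, closed and globally defined.

Define the vector $p_W$ by $q(p_W,\cdot)=P(\cdot,\bar W)$. The expression $R'(Z,\bar W)X$ is symmetric in $Z$ and $X$. Permuting $Z,X,Y$ cyclically, as in Koszul's formula, we obtain
\[
R'(Z,\bar W)X=P(Z,\bar W)X+P(X,\bar W)Z-q(Z,X)p_W.
\]
With $H=P-\alpha$, this becomes
\begin{equation}\label{eq: pre Gauss}
R(Z,\bar W)X=H(Z,\bar W)X+H(X,\bar W)Z-q(Z,X)p_W .
\end{equation}

If $q(X,X)=0$, then $R(X,\bar W,X,\bar Y)=2H(X,\bar W)h(X,\bar Y)$. By the symmetry in $W$ and $Y$, every null vector of $q$ is an eigenvector of $H$ with respect to $h$. For $m\ge3$ the null cone is irreducible and spans $\cT_x$, so $H=ch$. For $m=2$ the same holds wherever the two null lines are not orthogonal. By Lemma \ref{lem: reducible} and continuity, it then holds everywhere.

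Since $H$ is closed, $c$ is constant, and $\Ric(h)=mch-\alpha$. The trace of \eqref{eq: hypothesis} over $Y$ gives $mch+(m-1)\alpha\ge0$. If $c\le0$, then $\varphi$ would be plurisubharmonic and hence constant. So $c>0$. Put $a=1/c$ and replace $h$ by $ch$. From now on
\begin{equation}\label{eq: normalized}
P=h+\alpha,\qquad \Ric(h)=mh-\alpha .
\end{equation}
The Hermitian symmetry of $R$ in \eqref{eq: pre Gauss} forces $h(p_W,\bar Y)=\nu\,\overline{q(W,Y)}$ for a real local function $\nu$. Therefore, with $\{e_k\}$ a unitary frame,
\begin{equation}\label{eq: Gauss}
\begin{aligned}
R(Z,\bar W,X,\bar Y)&=h(Z,\bar W)h(X,\bar Y)+h(X,\bar W)h(Z,\bar Y)-\nu\,q(Z,X)\overline{q(W,Y)},\\
P(Z,\bar W)&=\nu\sum_kq(Z,e_k)\overline{q(W,e_k)} .
\end{aligned}
\end{equation}

\subsubsection{The Codazzi and Ricci equations}
Since $D'q$ is a multiple of $q$, equation \eqref{eq: D prime} gives a $(1,0)$-form $\gamma$ with
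\[
(\nabla_Zq)(X,Y)=\gamma(Z)q(X,Y)-\big(\varphi_Zq(X,Y)+\varphi_Xq(Y,Z)+\varphi_Yq(Z,X)\big).
\]
Apply the second Bianchi identity to \eqref{eq: Gauss}, using $\nabla_Z\bar q=0$. It shows that $(\partial\nu+\nu\gamma)\otimes q$ is totally symmetric. As $q$ has rank at least two, $\partial\nu=-\nu\gamma$, and so $d\nu=-\nu(\gamma+\bar\gamma)$.

Hence the sign of $\nu$ is locally constant. It does not depend on the frame $q$, so it is constant on $N$. At a minimum point of $\varphi$ we have $P\ge h$. By \eqref{eq: Gauss}, $\nu>0$ there, and thus everywhere.

Let $\cN$ be a local holomorphic line bundle with a holomorphic frame $e$ such that $|e|^2=\nu$. Put $\sigma=q\otimes e$. Then
\begin{equation}\label{eq: Codazzi}
(\nabla_Z\sigma)(X,Y)=-\big(\varphi_Z\sigma(X,Y)+\varphi_X\sigma(Y,Z)+\varphi_Y\sigma(Z,X)\big),
\end{equation}
which is totally symmetric. Contracting with $\sigma^{-1}$ gives $\partial\log|\det\sigma|^2=-(m+2)\partial\varphi$. Here $\det\sigma$ is a holomorphic frame of $(\det\cT^*)^2\otimes\cN^m$. So the curvature $\Theta$ of $\cN$ satisfies $m\Theta-2\Ric(h)=(m+2)\alpha$. By \eqref{eq: normalized},
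\begin{equation}\label{eq: Ricci}
\Theta=2h+\alpha=h+P .
\end{equation}

\subsubsection{The immersion}
We recall the standard construction of an immersion from these equations. Let $L$ be a local Hermitian holomorphic line bundle with curvature $-h$. On $L\otimes(\mathcal O\oplus\cT\oplus\cN)$ consider the unitary connection $\nabla+\Phi-\Phi^*$, where $\nabla$ is the Chern connection and
\[
\Phi_Z(t,X,y)=(0,tZ,\sigma(Z,X)).
\]
The $(2,0)$-part of its curvature vanishes because $\sigma$ and $\nabla\sigma$ are symmetric. Since $\Phi$ is holomorphic, the $(1,1)$-part is $R^\nabla(Z,\bar W)-[\Phi_Z,\Phi_W^*]$. It vanishes on the three summands by the choice of $L$, by \eqref{eq: Gauss}, and by \eqref{eq: Ricci}, respectively. So the connection is flat. In a parallel unitary frame, the first summand defines a holomorphic isometric immersion of the leaf space into $(\CP^{m+1},\FS)$, with normal bundle $\cN$ and second fundamental form $\sigma$.

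Write the image as a graph over its tangent hyperplane, in unitary affine coordinates centered at one of its points. The connection forms of $\cT$ and $\cN$ vanish at the center. So the second and third derivatives of the graphing function there are $\sigma$ and $\nabla\sigma$. By \eqref{eq: Codazzi}, the quadratic term divides the cubic term. By Fubini's theorem the image lies in a smooth quadric. By Takagi's factorization, this quadric is some $Q_\lambda$ after a unitary change of coordinates.

By Calabi's rigidity theorem \cite{Cal53}, two germs of holomorphic isometric immersions into $\CP^{m+1}$ differ by an element of $PU(m+2)$. This element is unique, since the image lies in no hyperplane. The germs therefore form a covering space of $N$. As $N$ is simply connected, one germ extends to a basic map $F:N\to Q_\lambda$.

Finally, comparing \eqref{eq: Ricci} with \eqref{eq: normal curvature} gives $\ddb(\varphi-F^*\varphi_\lambda)=0$. So this difference is constant. Undoing the rescaling of $h$ gives (B), and Theorem \ref{thm: transverse} is proved.

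\section{Compact l.c.K. manifolds with nonnegative bisectional curvature}\label{sec: proofs}

\subsection{Proof of Theorem \ref{thm: rigidity}}
The converse part was proved in Section \ref{sec: examples}. The four cases are mutually exclusive, because the universal covers are not biholomorphic. (The Stein completion of $\widehat Q_\lambda$ is singular.)

Assume that $g$ is neither K\"ahler nor Vaisman. By Theorem \ref{thm: reduction} there are two possibilities. In the \emph{Fano case}, $g=e^{-\varphi}h$ with $h$ K\"ahler, and we put $N=M$ and $m=n$. In the \emph{cone case}, $g=e^{-\varphi}g^V$, and we put $N=S$ and $m=n-1$. In both cases $\varphi$ is not constant, and $e^{-\varphi}h$ has nonnegative bisectional curvature; in the cone case this follows from Lemma \ref{lem: cone}. So Theorem \ref{thm: transverse} applies if $m\ge2$.

\begin{lemma}\label{lem: positive}
If $m=1$ or (A) holds, then $N$ has a (transverse) Hermitian metric with positive bisectional curvature.
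\end{lemma}
\begin{proof}
For $m=1$ this is part of Theorem \ref{thm: reduction}(3). Assume (A). In the Fano case put $M'=M$ and $V=0$. In the cone case let $M'$ be the compact quotient of $\widetilde M$ by a dilation. The metric $g$ descends to $M'$. Let $g_t$ be the flow of Theorem \ref{thm: HCF} on $M'$. By uniqueness it is invariant under the $\C$-action of $V$. So the quotient metric $\hat g_t$ on $TM'/\C V$ is a transverse Hermitian metric.

Suppose that $\hat g_{t_j}$ fails to have positive bisectional curvature for a sequence $t_j\downarrow0$. Curvature does not decrease on passing to a quotient bundle. Hence there are null pairs $(X_j,\xi_j)$ for $g_{t_j}$, in the sense of Theorem \ref{thm: HCF}, with
\[
g(X_j,\bar V)=0,\qquad\xi_j(V)=0,\qquad|X_j|_g=|\xi_j|_g=1.
\]
By that theorem, $\xi_j(\tau^{-1}R^{D_{t_j}}(\cdot,\cdot)\tau X_j)=0$ for every $D_{t_j}$-parallel transport $\tau$ starting at the base point of $X_j$. Pass to a subsequence with $(X_j,\xi_j)\to(X,\xi)$. Since $g_t\to g$ smoothly, the same identities hold for $(X,\xi)$ and $g$. By the Ambrose--Singer theorem, $\xi(AX)=0$ for every $A$ in the complex span of the torsion-twisted holonomy algebra of $g$.

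By Lemma \ref{lem: cone}(2), the image of this Lie algebra in $\End(TM'/\C V)$ agrees with $\hol$ modulo scalars; in the Fano case this holds by definition. So the image contains $[\hol,\hol]$. This contradicts (A).
\end{proof}

In the Fano case, Lemma \ref{lem: positive} and Mori's theorem give case (1) of Theorem \ref{thm: rigidity}. In the cone case, the next lemma gives case (2).

\begin{lemma}\label{lem: Hopf}
Let $C$ be a K\"ahler cone of dimension $n\ge2$ with compact simply connected link $S$. If $S$ has a transverse Hermitian metric with positive bisectional curvature, then $C$ is biholomorphic to $\C^n\setminus\{0\}$.
\end{lemma}
\begin{proof}
Let $\mathbb T\subset\Aut(S)$ be the closure of the Reeb flow. The transverse metric is a $\mathbb T$-invariant Hermitian metric on the CR bundle $T^{1,0}S$. Every $\zeta\in\operatorname{Lie}\mathbb T$ near the Reeb field is the Reeb field of a type I deformation, which has the same CR structure and the same complex manifold $C$ (cf.\ \cite{BG07}).

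The given metric on $T^{1,0}S$ is also a transverse metric for $\zeta$. Its transverse Chern connection is the metric connection with $\nabla_\zeta X=[\zeta,X]$ and $\nabla_{\bar Z}X=[\bar Z,X]^{1,0}$, where the projection is along $\C\zeta\oplus T^{0,1}S$. So its curvature depends continuously on $\zeta$. We may therefore assume that the Reeb field generates a circle action.

The orbifold $\mathcal Y=C/\C^*$ then has a metric of positive bisectional curvature, so its tangent bundle is ample. Its orbifold fundamental group is a quotient of $\pi_1(S)=1$. By Theorem \ref{thm: Mori}, $\mathcal Y$ is a weighted projective space. Thus $C$ is the complement of the zero section in $\mathcal O(-d)$ for some $d>0$, which is $(\C^n\setminus\{0\})/\Z_d$ as an orbifold. Since $C$ is a simply connected manifold, $d=1$.
\end{proof}

Finally suppose that (B) holds. As $\varphi$ is not constant, $\lambda_0>\lambda_{m+1}$. In the Fano case, $F$ is a covering of the simply connected manifold $Q_\lambda$. This gives case (3).

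In the cone case, $F:S\to Q_\lambda$ is a proper submersion. Its fibers are connected because $Q_\lambda$ is simply connected, so they are the Reeb orbits. Hence $S$ is regular. It follows that $\widetilde M$ is the complement of the zero section in a Hermitian holomorphic line bundle $L^{-1}\to Q_\lambda$, with $r^2=\|\cdot\|^{2b}$ for some $b>0$ (cf.\ \cite{BG07}).

Since $h=a\FS$, the class $c_1(L)$ is $a/b$ times the hyperplane class, which is primitive. So $L=\mathcal O(d)$ with $d=a/b$. Since $\widetilde M$ is simply connected, $d=1$. Thus $\widetilde M=\widehat Q_\lambda$. The function $\log r^2-a\log|z|^2$ is pluriharmonic on $Q_\lambda$, hence constant. So $g$ is a constant multiple of $g_{\lambda,a}$, and Lemma \ref{lem: examples} gives \eqref{eq: range}. This is case (4), and the proof is complete.

\subsection{Proof of Theorem \ref{thm: uniformization}}
The two alternatives exclude each other, since compact Vaisman manifolds admit no K\"ahler metric. There is nothing to prove if $g$ is K\"ahler or Vaisman. In cases (1) and (3) of Theorem \ref{thm: rigidity}, take a symmetric metric.

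In cases (2) and (4), deck transformations preserve $V$ and multiply $r$ by constants. So each is the product of a dilation and an element of the compact group $\mathcal K=\Aut(S)$. It suffices to find a nonnegatively curved Vaisman metric on $\widetilde M$ which is invariant under $\mathcal K$ and the dilations.

\subsubsection{Quadric cones}
The group $\mathcal K$ commutes with scalar multiplication on $\widehat Q_\lambda$. Sections of $\mathcal O(1)$ on a quadric are linear forms, so $\mathcal K$ acts linearly. It is thus a compact subgroup of the conformal group of the quadratic form, and it lies in a maximal compact subgroup. So in suitable linear coordinates the quadric is $\sum z_j^2=0$ and $\mathcal K\subset U(1)\cdot O(m+2,\R)$. The Vaisman metric $|z|^{-2}\ddb|z|^2$ in these coordinates is invariant. It has nonnegative bisectional curvature by Lemma \ref{lem: examples}.

\subsubsection{The cone $\C^n\setminus\{0\}$}
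By Hartogs' theorem, $\mathcal K$ and the flow of $V$ extend to $\C^n$ and fix $0$. The plurisubharmonic function $r^2$ is bounded near $0$, and $\log r$ is proper. So the puncture is the end $r\to0$, and the dilations contract $\C^n$ to $0$.

We use Cartan's linearization. The holomorphic map $\Phi=\int_{\mathcal K}(dk_0)^{-1}\circ k\,dk$ satisfies $d\Phi_0=\Id$ and $\Phi\circ k=dk_0\circ\Phi$ for $k\in\mathcal K$. Choose linear coordinates in which all $dk_0$ are unitary and the linearized Reeb flow is diagonal. Since $\mathcal K$ contains the Reeb flow and $\Phi$ is holomorphic, $\Phi$ relates $V$ to a field $\sum w_jz_j\partial/\partial z_j$ with real $w_j$. The contraction property gives $w_j>0$.

The map $\Phi$ is invertible near $0$ and intertwines two flows which contract $\C^n$ to $0$. Hence it is a biholomorphism of $\C^n$. We may therefore assume that $V$ is diagonal and $\mathcal K$ is unitary. Lemmas \ref{lem: ellipsoid} and \ref{lem: cone} now give the required metric. This proves Theorem \ref{thm: uniformization}.

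\subsection{Applications}
The first application answers the second question of \cite[\S5.3]{Li26}.

\begin{corollary}\label{cor: no third case}
Let $(M,g)$ be a compact l.c.K. manifold with nonnegative bisectional curvature. Then $\widetilde M$ is not holomorphically conformal to a product $L\times\C^k$ with $L$ an incomplete K\"ahler manifold and $k>0$. If $M$ admits no K\"ahler metric, then $g$ is conformal to a Vaisman metric, and $\pi_1(M)$ maps onto $\Z$ with finite kernel.
\end{corollary}
\begin{proof}
The K\"ahler metric in the conformal class on $\widetilde M$ is unique up to scale. By Theorem \ref{thm: reduction}, it is complete or its metric completion adds a single point. The completion of $L\times\C^k$ adds infinitely many points. This proves the first claim.

If $M$ admits no K\"ahler metric, then case (3) of Theorem \ref{thm: reduction} holds. So $g$ is conformal to $g^V$, and $\pi_1(M)$ is a discrete cocompact subgroup of $\Aut(S)\times\R$. Since $\Aut(S)$ is compact, the projection to $\R$ has finite kernel and infinite cyclic image.
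\end{proof}

The second application follows at once from Theorems \ref{thm: uniformization} and \ref{thm: Mok}. It separates l.c.K. metrics from general Hermitian metrics.

\begin{corollary}
A flag manifold admits an l.c.K. metric with nonnegative bisectional curvature if and only if it is biholomorphic to a compact Hermitian symmetric space.
\end{corollary}

\begin{thebibliography}{HSW81}

\bibitem[BG07]{BG07} C.~P. Boyer and K.~Galicki, \emph{Sasakian Geometry}, Oxford University Press, 2007.

\bibitem[Bon69]{Bon69} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969), 277--304.

\bibitem[BS08]{BS08} S.~Brendle and R.~Schoen, \emph{Classification of manifolds with weakly $1/4$-pinched curvatures}, Acta Math. \textbf{200} (2008), 1--13.

\bibitem[Cal53]{Cal53} E.~Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. \textbf{58} (1953), 1--23.

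\bibitem[DPS94]{DPS94} J.-P. Demailly, T.~Peternell and M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[EK90]{EK90} A.~El Kacimi-Alaoui, \emph{Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. \textbf{73} (1990), 57--106.

\bibitem[GH79]{GH79} P.~Griffiths and J.~Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979).

\bibitem[HS15]{HS15} W.~He and S.~Sun, \emph{The generalized Frankel conjecture in Sasaki geometry}, Int. Math. Res. Not. (2015); arXiv:1209.4026.

\bibitem[HS16]{HS16} W.~He and S.~Sun, \emph{Frankel conjecture and Sasaki geometry}, Adv. Math. \textbf{291} (2016), 912--960.

\bibitem[HSW81]{HSW81} A.~Howard, B.~Smyth and H.~Wu, \emph{On compact K\"ahler manifolds of nonnegative bisectional curvature, I}, Acta Math. \textbf{147} (1981), 51--56.

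\bibitem[IL03]{IL03} T.~A. Ivey and J.~M. Landsberg, \emph{Cartan for Beginners}, Graduate Studies in Mathematics 61, Amer. Math. Soc., 2003.

\bibitem[Kos55]{Kos55} B.~Kostant, \emph{Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold}, Trans. Amer. Math. Soc. \textbf{80} (1955), 528--542.

\bibitem[Li26]{Li26} J.~Li, \emph{Compact Vaisman and l.c.K. manifolds with nonnegative bisectional curvature}, arXiv:2609.25880.

\bibitem[LZ25]{LZ25} C.~Li and Z.~Zhou, \emph{Minimal log discrepancy and orbifold curves}, arXiv:2502.11847.

\bibitem[Mok88]{Mok88} N.~Mok, \emph{The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature}, J. Differential Geom. \textbf{27} (1988), 179--214.

\bibitem[Mor79]{Mor79} S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. \textbf{110} (1979), 593--606.

\bibitem[OV22]{OV22} L.~Ornea and M.~Verbitsky, \emph{A Calabi--Yau theorem for Vaisman manifolds}, arXiv:2206.08808.

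\bibitem[OV24]{OV24} L.~Ornea and M.~Verbitsky, \emph{Principles of Locally Conformally K\"ahler Geometry}, Birkh\"auser, 2024; arXiv:2208.07188.

\bibitem[SY80]{SY80} Y.-T. Siu and S.-T. Yau, \emph{Compact K\"ahler manifolds of positive bisectional curvature}, Invent. Math. \textbf{59} (1980), 189--204.

\bibitem[Ust19]{Ust19} Y.~Ustinovskiy, \emph{The Hermitian curvature flow on manifolds with non-negative Griffiths curvature}, Amer. J. Math. \textbf{141} (2019); arXiv:1604.04813.

\bibitem[Ust20]{Ust20} Y.~Ustinovskiy, \emph{On the structure of Hermitian manifolds with semipositive Griffiths curvature}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1904.06810.

\bibitem[Ust21]{Ust21} Y.~Ustinovskiy, \emph{Lie-algebraic curvature conditions preserved by the Hermitian curvature flow}, Math. Ann. \textbf{379} (2021); arXiv:1710.06035 (whose numbering we use).

\bibitem[Yan17]{Yan17} X.~Yang, \emph{Big vector bundles and complex manifolds with semi-positive tangent bundles}, Math. Ann. \textbf{367} (2017), 251--282.

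\end{thebibliography}

\end{document}
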